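\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Coding into $K$ without reshaping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}

\newcommand{\HC}{\mathrm{HC}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\sc Proof.} }
\newcommand{\pfof}[1]{\bigskip\noindent{\sc Proof} of \ref{#1}. }
\newcommand{\done}[1]{\par\nopagebreak\hfill$\square$ (#1)\par\bigskip}

\begin{document}
\maketitle

\section{Introduction.}

The starting point of this paper is Schindler's work \cite{K} on the
coding power of reasonable forcing. Following Foreman and Magidor
\cite{FM}, a forcing is {\em reasonable} if it forces, for each infinite
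ordinal $\alpha$, that the ground model's $[\alpha]^\omega$ is stationary
in the new $[\alpha]^\omega$. Neeman and Zapletal \cite{NZ} showed that,
given enough large cardinals, such a forcing cannot code a new set of
ordinals into $L(\mathbb{R})$. Schindler showed that if there is no inner
model with a strong cardinal, then such a forcing can make any given
subset of $\omega_1$ projective in the codes.

His proof arranges $2^\delta=\delta^+$ at a singular cardinal $\delta$ and
then forces four more times. It collapses $\delta$ to $\omega_1$, codes
$H_{\omega_2}$ into a set $A\subset\omega_1$, ``reshapes'' $A$ with the
help of core models built over countable sets, and codes the result by a
real. Most of the work goes into reshaping. It requires an argument of
Steel which compares the core models over different sets, and a
diagonalization due to Shelah and Stanley \cite{ShSt}. Reshaping is again
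the tool in \cite{BMM} and, for mice with Woodin cardinals, in \cite{SW}.
This suggests the following.

\head{Question.} Can the theorems of \cite{K} be proved without reshaping,
and without any core model other than the $K$ of the ground model?

\bigskip
We show that they can. The theorems are these. A forcing is {\em stationary
preserving} if every stationary subset of $\omega_1$ remains stationary
after it. The forcing of \cite{K} has this additional property, and so does
ours.

\begin{thm}\label{coding}
If no inner model has a strong cardinal, then for each $X\subset\omega_1$
some reasonable, stationary preserving set forcing makes $X$
$\bDelta^1_3$ in the codes.
\end{thm}

\begin{thm}\label{wo}
If no inner model has a strong cardinal, then some reasonable, stationary
preserving set forcing adds a $\bDelta^1_3$ well-ordering of the reals.
\end{thm}

\begin{thm}\label{abs}
Assume that whenever $V[G]$ is a reasonable set generic extension of $V$,
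and $V[G][H]$ is a reasonable set generic extension of $V[G]$, these two
extensions satisfy the same $\Sigma^1_4$ statements about reals of $V[G]$.
Then some inner model has a strong cardinal.
\end{thm}

All three are optimal, by a theorem of Woodin; see \cite[\S 1]{K}.

The idea is as follows. Almost disjoint coding defines $X$ by recursion as
soon as, for club many $\alpha$, the information decoded below $\alpha$
yields an $\omega$-sequence cofinal in $\alpha$. Weak covering provides such
sequences directly. Each $\eta\in(\delta,\delta^+)$ of cofinality $\omega$
has a cofinal sequence $f_\eta\circ s$, where $f_\eta$ is the $K$-least
surjection from $\delta$ onto $\eta$ and $s\colon\omega\to\delta$. A single
$s$ works for stationarily many $\eta$, and the image of $f_\eta$ in a
collapsed countable hull can be recognized by means of a mouse. It is
therefore enough to collapse $\delta^+$, shoot a club through the set of
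these hulls, and add a real. All three forcings are textbook ones. The
distributivity proof for reshaping is replaced by one application of
L\"owenheim--Skolem (Claim 1), and neither the coding of $H_{\omega_2}$ nor
the assumption $2^\delta=\delta^+$ is needed.

Several ingredients are borrowed. The choice of $\delta$, the use of the
complexity of iterability, and the way \ref{abs} follows from \ref{wo} come
from \cite{K}. Recursive almost disjoint coding is due to Jensen and Solovay
\cite{JS}, and club shooting to Baumgartner, Harrington and Kleinberg
\cite{BHK}. Claim 1 says that a certain set is projective stationary in the
sense of Feng and Jech \cite{FJ}. Its proof adapts the familiar argument for
the set of countable $x$ whose supremum lies in a given stationary set of
points of cofinality $\omega$ (cf.\ \cite{FMS}, \cite{FJ}). Clubs are shot
through sets defined from a square sequence of $K$, for another purpose, in
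\cite{FWW}. A different substitute for reshaping, designed for proper
forcing and $L$, is given by Neeman and Norwood \cite{NN}. What we believe
to be new is the use of the sequences $f_\eta\circ s$ to drive the decoding.

\section{Coding by shooting a club.}

In this section we assume that no inner model has a strong cardinal, and we
fix $X\subset\omega_1$. We build, in three steps, an extension $V_3$ which
will serve for all three theorems. We begin with conventions and with the
facts about mice that we quote.

Reals are subsets of $\omega$. A relation is called $\Sigma_n$ (or $\Pi_n$,
$\Delta_n$) if it is so definable, with parameters, over the set $\HC$ of
hereditarily countable sets. In the codes, $\Pi_1$ relations are $\bPi^1_2$
and $\Sigma_2$ relations are $\bSigma^1_3$ (cf.\ \cite[Chapter 25]{Jech}).
The $\Sigma_2$ relations are closed under $\wedge$, $\vee$, $\exists$, and
bounded universal quantification, since countably many witnesses can be
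collected into one element of $\HC$.

Let $\langle\cdot,\cdot\rangle$ be G\"odel's pairing function. A set of
ordinals $b$ {\em codes} $z$ if the relation
$\{(\xi,\zeta):\langle\xi,\zeta\rangle\in b\}$ is isomorphic to $\in$ on the
transitive closure of $\{z\}$. We then put $\dec(b)=z$. If $b$ codes nothing
we put $\dec(b)=\emptyset$. The function $\dec$ is $\Delta_1$, and it is
absolute for transitive models of $\mathrm{ZFC}^-$.

Premice are as in \cite{Z} and \cite{ALI}, and are always taken to be below
$0^{\P}$, the sharp for a strong cardinal. A mouse is an iterable premouse.
We write $M|\gamma$ for the initial segment of $M$ of height $\gamma$, and
$<_M$ for the order of constructibility of $M$. An ordinal $\gamma$ is a
{\em cutpoint} of $M$ if no extender on the $M$-sequence has critical point
$<\gamma$ and index $\geq\gamma$. Let us say that $M$ {\em projects to} $P$
if $M$ is sound, $P=M|\gamma$ for a cutpoint $\gamma$ of $M$, and
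$\rho_\omega(M)\leq\gamma$. This relation is absolute for transitive models
of $\mathrm{ZFC}^-$. We use three standard facts.

\begin{itemize}
\item[(K1)] The core model $K$ exists. Its levels are sound mice, and
$\delta^{+K}=\delta^+$ for every singular strong limit cardinal $\delta$.
\item[(K2)] ``$M$ is a countable mouse'' is $\Pi_1$, without parameters. A
premouse which embeds elementarily into a mouse is a mouse.
\item[(K3)] If two mice project to the same $P$, then one is an initial
segment of the other.
\end{itemize}

(K1) is due to Jensen; see \cite[Chapter 8]{Z} or \cite{ALI}. (K2) and (K3)
are theorems of ZFC, and so hold in generic extensions as well. For (K2),
recall that iteration trees on these premice have unique cofinal branches
\cite[\S 2]{ALI}, so a countable premouse is iterable just in case none of
its countable putative iterations fails. The second part is the copying
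construction. (K3) is the usual consequence of the comparison lemma
\cite[\S 3]{St}.\footnote{Let $M$, $M'$ project to $P$, of height $\gamma$.
All critical points in their coiteration are $\geq\gamma$, so a side which
moves drops in model or degree and ends in an unsound model. By the
comparison lemma one of the two, say $M$, therefore does not move and is an
initial segment of the last model $Q$ of the other side. Suppose $M'$ moved.
Then $M$ is a proper initial segment of $Q$, and so has size $\leq\gamma$ in
$Q$. But the first index used is a cardinal of $Q$ which is above $\gamma$
and at most the height of $M$.}

\begin{defn}\label{lambda}
Let $b$ be a countable set of countable ordinals which codes a pair $(P,s)$,
where $P$ is a premouse of height $\gamma$ and $s\colon\omega\to\gamma$. Let
$\beta<\omega_1$. Suppose that some countable mouse $M$ projects to $P$ and
contains a surjection from $\gamma$ onto $\beta$. Then we put
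$$\Lambda(b,\beta)=f\circ s,$$
where $f$ is the $<_M$-least such surjection. In all other cases
$\Lambda(b,\beta)$ is undefined.
\end{defn}

By (K3), $f$ does not depend on $M$. By (K2), the graph of $\Lambda$ is
$\Sigma_2$. Both remarks apply in every generic extension. Moreover a
countable mouse remains a mouse there, by (K2) and Shoenfield's theorem.
Hence a value of $\Lambda$ computed in $V$ is still its value in every
generic extension.

We now choose the parameters of the construction. For each $\kappa$, the
indices of the extenders on the $K$-sequence with critical point $\kappa$
are bounded, since otherwise $\kappa$ would be strong in $K$. So the
cutpoints of $K$ contain a club class, and we may fix a cutpoint $\delta$
which is a strong limit cardinal of cofinality $\omega_1$. Put
$\lambda=\delta^+$. Then $\delta^{\aleph_0}=\delta$, and
$\lambda=\delta^{+K}$ by (K1). New subsets of $\delta$ appear cofinally often
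in $K|\lambda$, so the levels of $K$ which project to $K|\delta$ are cofinal
in $K|\lambda$.

For $\delta<\eta<\lambda$ let $f_\eta\in K|\lambda$ be the $<_K$-least
surjection from $\delta$ onto $\eta$. If $\mathrm{cf}(\eta)=\omega$, then
$f_\eta\circ s$ is cofinal in $\eta$ for some $s\colon\omega\to\delta$. There
are only $\delta$ such functions $s$, and the nonstationary ideal on
$\lambda$ is $\lambda$-complete. So we may fix one $s$ for which
$$Y=\{\eta\in(\delta,\lambda): f_\eta\circ s\text{ is cofinal in }\eta\}$$
is stationary. Fix also a set $B\subset\delta$ which codes $(K|\delta,s)$.

\begin{defn}\label{good}
Let $x\subset\lambda$ be countable, and let $\rho\colon x\to\beta$ be its
order isomorphism onto an ordinal. We call $x$ {\em good} if
$\Lambda(\rho[B\cap x],\beta)$ is defined and is cofinal in $\beta$.
\end{defn}

Goodness will always be understood in the sense of $V$.

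\head{Claim 1.} For every stationary $S\subset\omega_1$, the good sets $x$
with $x\cap\omega_1\in S$ form a stationary subset of $[\lambda]^\omega$.

\pf Given $h\colon\lambda^{<\omega}\to\lambda$, we must find such an $x$
which is closed under $h$. Pick $\eta\in Y$ closed under $h$, and a level $M$
of $K|\lambda$ which projects to $K|\delta$ and contains $f_\eta$. Pick a
countable $N\prec H_{\lambda^+}$ such that $N\cap\omega_1\in S$ and
$h,\delta,s,B,\eta,M,f_\eta\in N$. Put
$$x=N\cap\eta.$$
Then $x$ is closed under $h$, and $x\cap\omega_1\in S$.

Let $\pi$ be the transitive collapse of $N$. Then $\pi\restriction x$ is the
order isomorphism of $x$ onto $\pi(\eta)$, and $\pi[B\cap x]=\pi(B)$. By
elementarity and (K2):
\begin{itemize}
\item $\pi(B)$ codes $(\pi(K|\delta),\pi(s))$;
\item $\pi(M)$ is a countable mouse which projects to $\pi(K|\delta)$;
\item $\pi(f_\eta)$ is the $<_{\pi(M)}$-least surjection from $\pi(\delta)$
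onto $\pi(\eta)$.
\end{itemize}
Thus $\Lambda(\pi(B),\pi(\eta))=\pi(f_\eta\circ s)$. This sequence is cofinal
in $\pi(\eta)$, because $\eta\in Y$. So $x$ is good.
\done{Claim 1}

Let $P_1$ be the collapse of $\lambda$ to $\omega_1$ with countable
conditions, and let $V_1$ be an extension by $P_1$. In $V_1$ fix a bijection
$g\colon\omega_1\to\lambda$. Each $g[\alpha]$, $\alpha<\omega_1$, is a
countable set of $V$, and so is bounded in $\lambda$. Hence there is a club
$D\subset\omega_1$ of limit ordinals $\alpha$ such that
$$g[\alpha]\cap\omega_1=\alpha\quad\text{and}\quad
\sup g[\xi]<\sup g[\alpha]\ \text{ for all }\xi<\alpha.$$
Put $T=\{\alpha\in D: g[\alpha]\text{ is good}\}$.

\head{Claim 2.} If $S\subset\omega_1$ is stationary in $V$, then $S\cap T$ is
stationary in $V_1$.

\pf Let $D'\subset D$ be a club in $V_1$. Then $\{g[\alpha]:\alpha\in D'\}$ is
club in $[\lambda]^\omega$. As $P_1$ is countably closed, it preserves
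stationary subsets of $[\lambda]^\omega$ \cite[Chapter 31]{Jech}. By Claim 1
there is thus some $\alpha\in D'$ such that $g[\alpha]$ is good and
$\alpha=g[\alpha]\cap\omega_1\in S$.
\done{Claim 2}

In particular $T$ is stationary. Let $P_2$ consist of the closed countable
subsets of $T$, ordered by end-extension. This forcing adds a club
$C\subset T$, adds no $\omega$-sequences of ordinals, and preserves the
stationarity of subsets of $T$ (\cite{BHK}, \cite[Chapter 23]{Jech}). Recall
the reason for the last two statements: if $N$ is a countable elementary
submodel with $N\cap\omega_1\in T$, then the union of a descending
$N$-generic sequence becomes a condition once the point $N\cap\omega_1$ is
put on top. Let $V_2$ be an extension of $V_1$ by $P_2$.

No reals have been added and $(2^{\aleph_0})^V<\lambda$, so CH holds in
$V_2$. Working there, list the reals without repetition as
$(y_\xi:\xi<\omega_1)$. Write $\xi\lhd\zeta$ for $g(\xi)<g(\zeta)$, and for
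$\alpha<\omega_1$ put
$$A_\alpha=\bigl(\alpha,\ {\lhd}\cap\alpha^2,\ g^{-1}[B]\cap\alpha,\
X\cap\alpha,\ (y_\xi:\xi<\alpha)\bigr)\in\HC.$$

\head{Claim 3.} There are pairwise distinct reals $r_\alpha$, $\alpha\in C$,
and a $\Sigma_2$ formula which, in $V_2$ and in each of its generic
extensions, defines a partial function $R$ with $R(A_\alpha)=r_\alpha$ for all
$\alpha\in C$.

\pf Let $A=(\alpha,W,b,X',(y'_\xi:\xi<\alpha))$, where $W$ well-orders
$\alpha$ and $b\subset\alpha$. Let $\sigma$ be the isomorphism of $(\alpha,W)$
onto an ordinal $\beta$. If $\Lambda(\sigma[b],\beta)$ is defined, put
$$t=\sigma^{-1}\circ\Lambda(\sigma[b],\beta),\qquad
R(A)=\{\langle n,k\rangle: n<\omega,\ k\in y'_{t(n)}\}.$$
Apart from $\Lambda$, all operations here are $\Delta_1$ and absolute. So $R$
is a $\Sigma_2$ partial function, and its values persist to generic
extensions.

Now let $A=A_\alpha$ with $\alpha\in C$, and let $\rho$ be the order
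isomorphism of $g[\alpha]$ onto an ordinal. Then
$\sigma=\rho\circ(g\restriction\alpha)$ and $\sigma[b]=\rho[B\cap g[\alpha]]$.
Since $g[\alpha]$ is good, $t$ and $r_\alpha=R(A_\alpha)$ are defined, and
$g\circ t$ is cofinal in $g[\alpha]$. Since $\alpha\in D$, it follows that $t$
is cofinal in $\alpha$. The $y_\xi$ are distinct, so $r_\alpha$ determines
$t$, and hence determines $\alpha$.
\done{Claim 3}

Let $(\alpha_i:i<\omega_1)$ enumerate $C$ in increasing order, and choose in
$V_2$ reals $w_i$ coding $A_{\alpha_{i+1}}$. The last forcing adds a Borel
function which sends each $r_{\alpha_i}$ to $w_i$.

For a real $r$ and $n<\omega$, let $d(r,n)\subset\omega$ be the set of G\"odel
numbers of the triples $(n,k,r\cap k)$, $k<\omega$. These sets are infinite,
and distinct pairs $(r,n)$ give almost disjoint sets. Let $P_3$ be Solovay's
forcing \cite{JS} for the family
$$\mathcal{D}=\{d(r_{\alpha_i},n): i<\omega_1,\ n\in w_i\}.$$
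Its conditions are the pairs $(u,F)$ with $u\subset\omega$ and
$F\subset\mathcal{D}$ finite, and $(u',F')\leq(u,F)$ iff $u\subset u'$,
$F\subset F'$ and $(u'\setminus u)\cap\bigcup F=\emptyset$. Conditions with
the same $u$ are compatible, so $P_3$ is c.c.c. Let $G$ be $P_3$-generic over
$V_2$, let $V_3=V_2[G]$, and let $a$ be the union of the first coordinates of
the conditions in $G$. Then
\begin{equation}\label{filter}
G=\{(u,F)\in P_3: u\subset a\text{ and }
(a\setminus u)\cap\textstyle\bigcup F=\emptyset\}.
\end{equation}
Indeed, the set on the right contains $G$, and any two of its elements are
compatible.

By density, $a\cap d(r_{\alpha_i},n)$ is finite iff
$d(r_{\alpha_i},n)\in\mathcal{D}$. As the $r_{\alpha_i}$ are distinct, this
holds iff $n\in w_i$. So the $\Delta_1$ function
$$e(r)=\{n: a\cap d(r,n)\text{ is finite}\}$$
satisfies $e(r_{\alpha_i})=w_i$ for all $i<\omega_1$.

\head{Claim 4.} In $V_3$, the function $i\mapsto A_{\alpha_i}$ is $\Sigma_2$.

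\pf Call a sequence $(z_j:j\leq i)\in\HC$ an {\em attempt} if
\begin{itemize}
\item $z_0=A_{\alpha_0}$,
\item $z_{j+1}=\dec(e(R(z_j)))$ for all $j<i$, and
\item for limit $j\leq i$, $z_j$ is the componentwise union of the $z_k$,
$k<j$.
\end{itemize}
This is a $\Sigma_2$ property, in the parameters $a$ and $A_{\alpha_0}$. The
sequence $(A_{\alpha_j}:j\leq i)$ is an attempt, by Claim 3, the choice of the
$w_j$, and the closedness of $C$. By induction on $j$ it is the only attempt
of its length, as $R$ is single-valued. Hence $z=A_{\alpha_i}$ iff some
attempt has $z_i=z$.
\done{Claim 4}

\noindent{\bf Claim 5.} The forcing $P_1*\dot P_2*\dot P_3$ is reasonable and
stationary preserving.

\pf For every infinite $\alpha$, the models $V$ and $V_2$ have the same
$[\alpha]^\omega$. This set remains stationary in $V_3$, since $P_3$ is
c.c.c.\ and hence proper. If $S\subset\omega_1$ is stationary in $V$, then
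$S\cap T$ is stationary in $V_1$ by Claim 2. It remains so in $V_2$ because it
is a subset of $T$, and in $V_3$ because $P_3$ is c.c.c.
\done{Claim 5}

\section{Deriving the theorems.}

We keep the notation of the previous section. By Claim 5, $V_3$ is an
extension of the kind required in \ref{coding} and \ref{wo}.

\pfof{coding} Work in $V_3$, and let $\xi<\omega_1$. We have $\xi\in X$ iff
for some $i$, $\xi$ belongs to the fourth component of $A_{\alpha_i}$. We have
$\xi\notin X$ iff for some $i$, $\xi$ belongs to the first component of
$A_{\alpha_i}$ but not to the fourth. Both conditions are $\Sigma_2$ by
Claim 4. So $X$ is $\bDelta^1_3$ in the codes.
\done{\ref{coding}}

\noindent{\sc Proof} of \ref{wo}. Take any $X$, and work in $V_3$. The
function $\xi\mapsto y_\xi$ is $\Sigma_2$ by Claim 4. For $\tau\in\HC$ let
$\tau^a$ be the set of all $n<\omega$ such that, for some
$(n,(u,F))\in\tau$, we have $u\subset a$ and
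$(a\setminus u)\cap\bigcup F=\emptyset$. The function $\tau\mapsto\tau^a$ is
$\Delta_1$.

Since $P_3$ is c.c.c., every real has the form
$\{n:\exists p\in G\ (n,p)\in\tau\}$ for some countable
$\tau\subset\omega\times P_3$ in $V_2$. By (\ref{filter}) this real is
$\tau^a$. Moreover $\tau\in\HC^{V_2}$, so $\tau=\dec(y_\xi)$ for some $\xi$.
Therefore
$$\xi\mapsto v_\xi=\dec(y_\xi)^a$$
is a $\Sigma_2$ function from $\omega_1$ onto the reals. Order the reals by
first occurrence:
$$v<v'\iff\exists\xi\ \bigl(v=v_\xi\ \wedge\ \forall\zeta\leq\xi\ \exists w\
(w=v_\zeta\wedge w\neq v')\bigr).$$
This well-ordering is $\Sigma_2$, and so it is $\bSigma^1_3$. Its complement
is given by ``$v=v'$ or $v'<v$'', which is $\bSigma^1_3$ as well.
\done{\ref{wo}}

\noindent{\sc Proof} of \ref{abs}. Suppose that no inner model has a strong
cardinal. By \ref{wo} there are a reasonable extension $V_3$, a real
$r\in V_3$, and a $\Sigma^1_3$ formula $\varphi$ such that $\varphi(v,v',r)$
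defines a strict well-ordering of the reals in $V_3$. So $V_3$ satisfies the
$\Pi^1_4$ statement
\begin{multline*}
\forall v,v'\ \bigl(v=v'\vee\varphi(v,v',r)\vee\varphi(v',v,r)\bigr)\\
\wedge\ \neg\exists(v_n:n<\omega)\ \forall n\ \varphi(v_{n+1},v_n,r).
\end{multline*}
Let $c$ be a Cohen real over $V_3$. Cohen forcing is reasonable, so by
hypothesis the statement holds in $V_3[c]$. The statement implies that
$\varphi$ defines a well-ordering of the reals. Thus $c$ is ordinal definable
from $r$ in $V_3[c]$, and the homogeneity of Cohen forcing gives $c\in V_3$.
This is a contradiction.
\done{\ref{abs}}

\section{Concluding remarks.}

The construction in \cite{K} also gives $H_{\omega_2}=J^{K(a)}_{\omega_2}$ in
the final model, for a real $a$. That equation is an intermediate step there.
We neither need nor claim it for $V_3$. On the other hand, our use of $K$ is
entirely local, as the following shows.

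\head{Fact 1.} Let $\delta$ be an infinite cardinal with
$\delta^{\aleph_0}=\delta$, and let $P$ be a premouse of height $\delta$.
Suppose that the heights of the mice which project to $P$ are cofinal in
$\delta^+$. Then the conclusions of \ref{coding} and \ref{wo} hold, whether or
not there is an inner model with a strong cardinal.

\pf By (K3) these mice form a chain. Each has size $\delta$ in any longer one,
so their union contains a surjection from $\delta$ onto each
$\eta\in(\delta,\delta^+)$. Use $P$ in place of $K|\delta$ and this union in
place of $K|\lambda$. No other property of $K$ or $\delta$ was used.
\done{Fact 1}

Finally, $P_1$ and $P_3$ are proper, and one may ask whether $P_2$ could be
replaced by a proper forcing. By later work of Schindler it cannot.

\head{Fact 2.} (Schindler \cite{Rem}) Relative to a remarkable cardinal, it is
consistent that $V$ is a set generic extension of $L$ and that no proper
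forcing changes the theory of $L(\mathbb{R})$.

\bigskip
In such a model no inner model has a strong cardinal. Adding $\omega_1$ Cohen
reals is proper and leaves no well-ordering of the reals in $L(\mathbb{R})$,
so no proper forcing produces one. Hence \ref{wo} fails there if
``reasonable'' is replaced by ``proper''.

\end{document}
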